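\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\aad}{ad}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NF}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Inverse Spectral Theorem\\ for Diophantine Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a small non-selfadjoint perturbation of a selfadjoint semiclassical operator in dimension 2, Hall proved that the eigenvalues attached to a Diophantine invariant torus determine the quantum Birkhoff normal form at that torus. We give a shorter proof, starting from the same eigenvalue asymptotics of Hitrik, Sj\"ostrand and V\~u Ng\d{o}c. It uses only eigenvalues whose Bohr-Sommerfeld actions lie within $\Oh(h)$ of those of the torus. At this scale no small divisor estimate is needed, and the theorem comes down to the fact that a polynomial vanishing on a lattice is zero.
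\end{abstract}

\section{Introduction}\label{intro}

Let $P_\epsilon=P+i\epsilon Q$ be an analytic $h$-pseudodifferential operator on $\R^2$ or on a compact analytic surface, with $P$ selfadjoint. Write $p$ and $q$ for the principal symbols of $P$ and $Q$. Suppose that the flow of $p$ is completely integrable near energy $0$, let $\Lambda\subseteq p^{-1}(0)$ be a Diophantine invariant torus, and let $F$ be the mean of $q$ over $\Lambda$. The quantum Birkhoff normal form (QBNF) of $P_\epsilon$ at $\Lambda$ is a formal power series in $\epsilon$, $h$ and the action variables $\xi$. Under hypotheses recalled below, Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV} showed that the eigenvalues in
\begin{align}\label{box}
R_\delta=\left\{z\in\C \;:\; |\Real z|<\frac{h^\delta}{C},\quad |\Imag z-\epsilon\Real F|<\frac{\epsilon h^\delta}{C}\right\}
\end{align}
are obtained by evaluating the QBNF on a translate of the lattice $h\Z^2$. Hall \cite{Hall} solved the corresponding inverse problem, and our purpose is to simplify his solution.

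Normal forms have been extracted from semiclassical spectra by means of trace formulas, as in Iantchenko-Sj\"ostrand-Zworski \cite{ISZ} and Guillemin-Paul-Uribe \cite{GPU}, and also from the expansions of individual eigenvalues, as in Colin de Verdi\`ere \cite{CdV} and in \cite{Hall}. With the second method one must decide which lattice point produced a given eigenvalue. For joint spectra, this labelling problem and the drift of the lattice as $h\to0$ are studied by Dauge-Hall-V\~u Ng\d{o}c \cite{DHV}.

Hall works with lattice points of size $|\xi|\sim h^\beta$, where $\beta<1$. The number of competing labels then tends to infinity. His main lemma \cite[Lemma 5.2]{Hall} separates them by a small divisor estimate, after $\beta$ has been adjusted to the Diophantine exponent and compared with the size of each term of the normal form. He then takes $\epsilon=h^\gamma$ with $1,\beta,\gamma$ rationally independent, so that different terms have different orders of magnitude.

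We instead put $\xi=h\eta$ with $\eta$ bounded, and $\epsilon=th^K$ with $t$ fixed. Only finitely many labels now compete, and the irrationality of the frequencies tells them apart. Terms of the same order in $h$ need not be separated, since together they form a polynomial in $(\eta,t)$. The idea of keeping the quantum numbers bounded, identifying them by nonresonance, and recovering a polynomial from its values on a lattice is taken from Colin de Verdi\`ere's argument at the bottom of a well \cite{CdV}, which Hall also names as his model. What we add is that it works at a torus without passing to a larger scale: the imaginary parts of the eigenvalues keep the labels bounded, a subsequence of values of $h$ stops the drift, and the variable $t$ records the powers of $\epsilon$.

In informal terms the result reads as follows; the exact statement is Theorem \ref{main}.

\begin{theorem}[Hall]
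If $P$ is known, the spectrum of $P_\epsilon$ in $R_\delta$ determines the QBNF of $P_\epsilon$ at $\Lambda$.
\end{theorem}

Sections \ref{assumptions} and \ref{qbnf} fix the hypotheses and notation. Section \ref{asymptotics} states the direct theorem of \cite{HSV}, which is the one outside result used in the proof and is also the starting point of \cite{Hall}. The whole of the inverse argument is in Section \ref{result}.

\section{Assumptions}\label{assumptions}

The hypotheses are those of \cite[Section 2]{Hall}, which come from \cite[Section 7]{HSV}. Most of them serve only to make Theorem \ref{hsv} available.

\subsection{Analyticity and general assumptions}

There are two settings. In the first, $M=\R^2$, and $P,Q$ are Weyl quantizations of symbols which are holomorphic in a tube around $\R^4$ and are bounded there by $\Oh(1)g(\Real(x,\xi))$, for an order function $g\geq1$. The symbols have expansions in nonnegative integer powers of $h$ within this class, and $|p|\geq g/\Oh(1)$ near infinity. In the second, $M$ is a compact analytic Riemannian surface, and $P_\epsilon$ is a semiclassical differential operator of order $\mu$. Its coefficients are analytic and have expansions in nonnegative integer powers of $h$, and $|p|\geq\langle\xi\rangle^\mu/\Oh(1)$ for large $|\xi|$.

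In either setting $P$ is formally selfadjoint on $L^2(M)$, while $Q$ need not be. For small $h$ and $\epsilon$ the spectrum of $P_\epsilon$ near $0$ is discrete.

\subsection{Assumptions on the classical dynamics}

The real energy surface $p^{-1}(0)$ is connected and non-critical, and near it the Hamilton field $H_p$ is completely integrable, with an analytic second integral. The compact connected invariant leaves of $p^{-1}(0)$ form a graph, with families of Lagrangian tori as edges and singular leaves as vertices. On no edge is the torus mean of $\Real q$ constant.

Fix one of the tori, $\Lambda$, and action-angle coordinates $(x,\xi)\in T^*\T^2$ in which $\Lambda=\{\xi=0\}$. Here $\T^2=\R^2/2\pi\Z^2$. Then $p=p(\xi)=a\cdot\xi+\Oh(|\xi|^2)$, and we require that, for some $C_0,N_0>0$,
\begin{align}\label{dioph}
|a\cdot k|\geq C_0^{-1}|k|^{-N_0},\qquad k\in\Z^2\setminus\{0\}.
\end{align}
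Let $\langle q\rangle(\xi)$ be the mean of $q(\cdot,\xi)$ over $\T^2$, so that $F=\langle q\rangle(0)$. The nondegeneracy assumption is that
\begin{align}\label{nondeg}
dp(0)\ \text{ and }\ d\Real\langle q\rangle(0)\ \text{ are linearly independent.}
\end{align}
Finally, let $\langle q\rangle_T$ be the average of $q\circ\exp(sH_p)$ over $|s|\leq T/2$. The global assumption is that, for every leaf $\Lambda'\neq\Lambda$,
\begin{align}\label{global}
\Real F\notin\Big[\lim_{T\to\infty}\inf_{\Lambda'}\Real\langle q\rangle_T,\ \lim_{T\to\infty}\sup_{\Lambda'}\Real\langle q\rangle_T\Big].
\end{align}

\section{Quantum Birkhoff normal form}\label{qbnf}

We recall the definition from \cite[Section 3]{HSV}; see also \cite[Section 3.1]{Hall}. A microlocally unitary Fourier integral operator, which quantizes the action-angle coordinates and is chosen independently of $Q$, transfers $P_\epsilon$ to $T^*\T^2$. One expands the full symbol in powers of $(\xi,\epsilon,h)$ and removes its dependence on $x$, order by order, through formal conjugations $\exp(\frac ih\aad_G)$. Each step replaces a term by its mean over $\T^2$, which is possible by (\ref{dioph}). The outcome is the QBNF,
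\begin{align*}
P^{(\infty)}(\xi,\epsilon,h)=\sum_{\alpha,m,n}c_{\alpha mn}\,\xi^\alpha\epsilon^mh^n .
\end{align*}
Its terms of degree at most one are
\begin{align}\label{linear}
a\cdot\xi+i\epsilon F+p_{01}h,
\end{align}
where $p_{01}$ is the mean over $\{\xi=0\}$ of the subprincipal symbol of the transferred operator $P$. In particular, $Q$ enters (\ref{linear}) only through $F$.

\section{Eigenvalue asymptotics}\label{asymptotics}

Let $S\in\R^2$ and $k_0\in\Z^2$ be the actions and the Maslov indices of the fundamental cycles of $\Lambda$, and put
\begin{align*}
\Gamma_h=\Z^2-\frac{k_0}{4}-\frac{S}{2\pi h}.
\end{align*}
The Bohr-Sommerfeld points are the elements of $h\Gamma_h$. They do not depend on $Q$.

The following is \cite[Theorem 1.1]{HSV} for a single torus. Its function $\NF$ is built from the normal form in Sections 3 and 5 of that paper, which is the content of (ii).

\begin{theorem}[Hitrik-Sj\"ostrand-V\~u Ng\d{o}c]\label{hsv}
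Under the assumptions of Section \ref{assumptions}, there is a function $\NF(\xi,\epsilon;h)$, smooth in $(\xi,\epsilon)$ near $0\in\R^3$, with these properties.
\begin{enumerate}
\item[(i)] $\NF$ is real when $\epsilon=0$. It has an asymptotic expansion in $C^\infty$ in powers of $h$, with leading term $p(\xi)+i\epsilon\langle q\rangle(\xi)+\Oh(\epsilon^2)$.
\item[(ii)] The Taylor series of $\NF$ is the QBNF: for every $L$,
\begin{align*}
\NF(\xi,\epsilon;h)=\sum_{|\alpha|+m+n<L}c_{\alpha mn}\,\xi^\alpha\epsilon^mh^n+\Oh\big((|\xi|+|\epsilon|+h)^L\big).
\end{align*}
\item[(iii)] Fix $0<\delta<1$, $K\geq1$, a sufficiently small ball $U$ about $0\in\R^2$, and a sufficiently large constant $C$ in (\ref{box}). For small $h$ and $h^K\leq\epsilon\leq h^\delta$, the eigenvalues of $P_\epsilon$ in $R_\delta$ are given modulo $\Oh(h^\infty)$ by the numbers
\begin{align*}
\NF(h\eta,\epsilon;h),\qquad \eta\in\Gamma_h,\quad h\eta\in U.
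\end{align*}
That is, every eigenvalue in $R_\delta$ is within $\Oh(h^\infty)$ of one of these numbers, and every one of these numbers lying in $R_\delta$ is within $\Oh(h^\infty)$ of an eigenvalue, uniformly.
\end{enumerate}
\end{theorem}

\section{Main Result}\label{result}

\begin{theorem}\label{main}
Let $P+i\epsilon Q_1$ and $P+i\epsilon Q_2$ satisfy the assumptions of Section \ref{assumptions} at the same torus $\Lambda$, with $\langle q_1\rangle(0)=\langle q_2\rangle(0)=F$. Fix $0<\delta<1$, $K\geq1$ and $\gamma<K$, and let $C$ in (\ref{box}) be sufficiently large. Suppose that
\begin{align}\label{iso}
\spec(P+i\epsilon Q_1)\cap R_\delta=\spec(P+i\epsilon Q_2)\cap R_\delta
\end{align}
whenever $h$ is small and $h^K\leq\epsilon\leq h^\gamma$. Then the two operators have the same QBNF at $\Lambda$, that is, $P_1^{(\infty)}=P_2^{(\infty)}$.
\end{theorem}

This is \cite[Theorem 5.1]{Hall} without the restriction $\gamma>\frac12$. The inequality $\gamma<K$ says that the range of $\epsilon$ is a nontrivial interval. It is tacit in \cite{Hall}, and it cannot be omitted (Remark \ref{sharp}).

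For a fixed $t\geq1$ we take
\begin{align*}
\epsilon=th^K .
\end{align*}
Then $\epsilon=\Oh(h)$, and both (\ref{iso}) and Theorem \ref{hsv}(iii) apply once $h$ is small. We abbreviate the functions of Theorem \ref{hsv} for the two operators to $\NF_\nu(\xi)=\NF_\nu(\xi,th^K;h)$, $\nu=1,2$. Constants may depend on $t$.

\begin{lemma}\label{match}
If $\eta=\eta(h)\in\Gamma_h$ stays bounded as $h\to0$, then $\NF_1(h\eta)-\NF_2(h\eta)=\Oh(h^\infty)$.
\end{lemma}

\begin{proof}
Put $\chi(z)=(\Real z,\ \epsilon^{-1}\Imag z-\Real F)$, so that $\chi$ maps $R_\delta$ onto the square $(-h^\delta/C,h^\delta/C)^2$. By (i), the terms of $\NF_\nu$ after the leading one sum to $\Oh(h)$, and their imaginary part is $\Oh(\epsilon h)$ because it vanishes at $\epsilon=0$. Since $h^K\leq\epsilon=\Oh(h)$, it follows that, for $\xi\in U$,
\begin{align*}
z=\NF_\nu(\xi)+\Oh(h^\infty)\quad\Longrightarrow\quad\chi(z)=\big(p(\xi),\ \Real\langle q_\nu\rangle(\xi)-\Real F\big)+\Oh(h).
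\end{align*}
By (\ref{nondeg}), the vector on the right has norm comparable to $|\xi|$ on the small ball $U$. For such $z$ and $\xi$ we therefore have
\begin{align}\label{scale}
\chi(z)=\Oh(h)\quad\Longleftrightarrow\quad\xi=\Oh(h).
\end{align}

As $\delta<1$, (\ref{scale}) places every number $\NF_1(h\eta)+\Oh(h^\infty)$ in $R_\delta$. So (iii) provides an eigenvalue $z\in R_\delta$ of the first operator, with $\chi(z)=\Oh(h)$, which by (\ref{iso}) is also an eigenvalue of the second:
\begin{align}\label{same}
z=\NF_1(h\eta)+\Oh(h^\infty)=\NF_2(h\eta')+\Oh(h^\infty),\qquad\eta'\in\Gamma_h,\quad h\eta'\in U.
\end{align}
By (\ref{scale}) again, $\eta'$ is bounded. The two normal forms share the linear part (\ref{linear}), so (\ref{same}) and (ii) give $a\cdot(\eta-\eta')=\Oh(h)$. But $\eta-\eta'$ stays in a fixed finite subset of $\Z^2$, and $a\cdot k\neq0$ for $k\in\Z^2\setminus\{0\}$. Hence $\eta'=\eta$ for small $h$, and (\ref{same}) is the assertion.
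\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $P_1^{(\infty)}-P_2^{(\infty)}=\sum d_{\alpha mn}\xi^\alpha\epsilon^mh^n$ is not zero. Let $w$ be the least value of $|\alpha|+Km+n$ with $d_{\alpha mn}\neq0$, and set
\begin{align*}
f(\eta,t)=\sum_{|\alpha|+Km+n=w}d_{\alpha mn}\,\eta^\alpha t^m .
\end{align*}
This polynomial is not zero, because $\alpha$ and $m$ determine $n$ in the sum. By (ii) with $L>w$, for fixed $t$ and bounded $\eta$,
\begin{align*}
\NF_1(h\eta)-\NF_2(h\eta)=h^w\big(f(\eta,t)+o(1)\big).
\end{align*}
Let $\theta_h$ be the point of $\Gamma_h$ in $[0,1)^2$, and choose a sequence $h\to0$ along which $\theta_h$ has a limit $\theta$. Applying Lemma \ref{match} to $\eta=\theta_h+k$ and passing to the limit, we obtain
\begin{align*}
f(\theta+k,t)=0\qquad\text{for all }k\in\Z^2,\ t\geq1.
\end{align*}
A polynomial in three variables which vanishes on a product of three infinite sets is zero. This contradiction proves the theorem.
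\end{proof}

\begin{remark}
The proof needs less than (\ref{iso}). It is enough to have one sequence $h\to0$ and infinitely many $t\geq1$ such that, for $\epsilon=th^K$, each eigenvalue of the first operator with $\chi(z)=\Oh(h)$ is within $\Oh(h^\infty)$ of the spectrum of the second. If $K$ is irrational, then $w$ determines $m$, and the single value $t=1$ suffices. Outside the construction of the normal form and Theorem \ref{hsv}, condition (\ref{dioph}) was used only in the form $a\cdot k\neq0$.
\end{remark}

\begin{remark}\label{sharp}
If $\gamma>K$, the hypothesis of Theorem \ref{main} is empty. If $\gamma=K$ is an integer, the conclusion can fail. On $\R^2$, let $A_j=x_j^2+(hD_{x_j})^2$ and
\begin{align*}
P=\sqrt2\,A_1+A_2-1,\qquad Q_1=A_1,\qquad Q_2=A_1+2x_2+ih^K .
\end{align*}
The assumptions hold at every regular torus in $p^{-1}(0)$: the frequencies are $(2\sqrt2,2)$, and the time averages of both $q_\nu$ converge to the symbol of $A_1$, which separates the leaves. The eigenvalues of $P+i\epsilon Q_1$ are $(\sqrt2+i\epsilon)(2k_1+1)h+(2k_2+1)h-1$, with integers $k_1,k_2\geq0$. Completing the square in $x_2$ shows that those of $P+i\epsilon Q_2$ are the same numbers shifted by $\epsilon(\epsilon-h^K)$. Thus the spectra coincide at $\epsilon=h^K$. At $\epsilon=2h^K$ they are at distance $2h^{2K}$ from each other for small $h$, so by Theorem \ref{hsv} the two normal forms differ.
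\end{remark}

\end{document}
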